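\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\U}{\mathrm U}
\newcommand{\cHom}{\mathcal Hom}

\begin{document}

\title{Operator norm instability of free-by-cyclic,\\ one-relator and reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study asymptotic unitary representations of two-dimensional groups in the
operator norm. For free-by-cyclic groups and for 2-free one-relator groups, Willett
proved that an asymptotic representation with zero winding numbers is close to a
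representation once an auxiliary representation is added to it. He left open whether
the auxiliary summand can be dropped. We show that it cannot, for either class, even
when the second homology vanishes. We also prove that all but finitely many
hyperbolic triangle reflection groups are unstable, whereas the Euclidean ones are
known to be stable.
\end{abstract}

\section{Introduction}

Let $\Gamma=\langle X\mid R\rangle$ be a finitely presented group and $F$ the free
group on $X$. An \emph{asymptotic representation} of $\Gamma$ is a sequence of
homomorphisms
$$
\phi_n\colon F\to \U(d_n)
\qquad\textrm{ with }\qquad
\|\phi_n(r)-1\|\to 0\quad\textrm{for every } r\in R,
$$
where $\|\cdot\|$ is the operator norm. Two sequences $\phi_n$ and $\rho_n$ are
\emph{close} if $\|\phi_n(x)-\rho_n(x)\|\to 0$ for every $x\in X$. The group is
\emph{stable} (or matricially stable \cite{ESS}) if every asymptotic representation
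is close to a sequence of unitary representations of $\Gamma$. It is \emph{weakly
stable} \cite{Dadarlat} if this holds after replacing $\phi_n$ by
$\phi_n\oplus\theta_n$, for suitable finite-dimensional unitary representations
$\theta_n$.

The classical obstruction to stability is the \emph{winding number}
$\frac1{2\pi i}\tr\log\phi_n(w)$ of a relation $w\in[F,F]$
\cite{Voiculescu,Kazhdan,ExelLoring}. For large $n$ it depends only on the class of
$w$ in $H_2(\Gamma,\mathbb Z)$. It is the only obstruction for $\mathbb Z^2$
\cite{GongLin,ELP2}, and the Klein bottle group is stable \cite{ELP1}. In dimension
three there are further obstructions, already for $\mathbb Z^3$ \cite{GongLin}.

Willett \cite[\S1.4]{Willett} extended the positive results, in weak form, to
free-by-cyclic groups and to one-relator groups that are \emph{2-free} (any two
elements generate a free group). In particular these groups are weakly stable when
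$H_2(\Gamma,\mathbb Z)=0$. At the end of \cite[\S1.4]{Willett} he leaves open
whether his conclusions can be strengthened to stability, conditional on the vanishing
of the winding numbers. The more recent results of \cite{FFW,LubotzkySalomon}
concern flexible forms of stability, which also allow the dimension to grow. We answer
the question in the negative for both classes.

\begin{Theorem}
\label{thm:fbc}
For every $m\geq3$ there is an automorphism $\alpha$ of the free group $F_m$,
inducing $-\mathrm{Id}$ on its abelianization, such that
$\Gamma=F_m\rtimes_\alpha\mathbb Z$ is not stable. In particular
$H_2(\Gamma,\mathbb Z)=0$.
\end{Theorem}

Let $F^{(j)}$ denote the $j$-th derived subgroup of $F$. The \emph{growth rate} of
$A\subset F_m$ is $\limsup_t \#\{w\in A\mid |w|\leq t\}^{1/t}$. For $F_m$ itself it
equals $2m-1$.

\begin{Theorem}
\label{thm:onerel}
For every $m\geq 3$ there is a word $r_m\in F_m$ such that, for every
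$r\in r_mF_m^{(4)}$, the group $\Gamma=F_m/\langle\!\langle r\rangle\!\rangle$
satisfies $H_2(\Gamma,\mathbb Z)=0$ and is not stable.
Consider the words $r$ in this coset for which any $m-1$ elements of $\Gamma$ generate
a free group. They form a set of growth rate $2m-1$.
\end{Theorem}

The groups in the last assertion are 2-free, hence hyperbolic and virtually special
\cite{Linton}. So there are torsion-free hyperbolic groups of dimension two that are
weakly stable but not stable. Both $\alpha$ and $r_m$ are explicit, see
\eqref{eqn:alpha} and \eqref{eqn:relator}.

\medskip

Next we allow torsion, a case that \cite{Willett} proposes for further work.
Eilers, Shulman and S\o rensen proved that a wallpaper group is stable precisely when
it does not preserve the orientation \cite{ESS}. Thus the reflection groups of compact
Euclidean polygons are stable. The reflection group of a compact hyperbolic polygon
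also has the rational cohomology of a point, so neither winding numbers nor the
obstructions of \cite{Dadarlat} apply to it. Nevertheless:

\begin{Theorem}
\label{thm:refl}
There is a constant $N$ with the following property. If a compact hyperbolic Coxeter
polygon has an angle $\leq\pi/N$ and at least one other acute angle, then its
reflection group is not stable. In particular, only finitely many cocompact hyperbolic
triangle reflection groups can be stable.
\end{Theorem}

We do not compute $N$, and we do not classify the remaining polygons. For
equilateral triangles we prove instability as soon as the angle is at most $\pi/6$
(Proposition~\ref{prop:ppp}).

The three proofs share one principle. On a subgroup of index two, the asymptotic
representation splits into two halves with opposite winding numbers. A nearby
representation would have to couple the halves, and to first order the coupling is a
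class in a twisted cohomology group $H^1$. For free-by-cyclic groups the twisted Euler
characteristic is zero, and we arrange that this $H^1$ vanishes. In the other two cases
the twisted Euler characteristic is negative, so $H^1$ cannot vanish. We arrange instead
that the quadratic obstruction to deformations, as in Goldman's work \cite{Goldman}, is
\emph{definite}. Then the coupling can move winding number in only one direction.
For one-relator groups we build this positivity into the relator. For orbifolds, the
twisted Euler characteristic of Weil and Porti \cite{Weil,Porti} is a sum of two
holomorphic Euler characteristics, and we make one of them vanish.

\medskip

Section~\ref{sec:asym} introduces an asymptotic representation and estimates its
deformations. We apply these estimates to free-by-cyclic groups in
Section~\ref{sec:fbc} and to one-relator groups in Section~\ref{sec:onerel}.
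Section~\ref{sec:par} contains the results on parabolic bundles that are needed in
Section~\ref{sec:refl} for reflection groups. Equilateral triangles are treated in
Section~\ref{sec:example}.

\section{Asymptotic representations and their deformations}
\label{sec:asym}

Throughout this section $F$ is free on a finite set $X$ that contains three letters
$a,b,c$. We write $[g,h]=ghg^{-1}h^{-1}$ for group elements and $[Y,Y']=YY'-Y'Y$
for skew-Hermitian matrices. The trace norm $\|\cdot\|_1$ and the Hilbert--Schmidt
norm $\|\cdot\|_2$ are not normalized.

Let $F_0<F$ be the subgroup of words with even exponent sum in $b$. Let
$K\subset F_0$ be the normal closure in $F$ of
$$
k=bab^{-1}a,\qquad bcb^{-1}c,\qquad [a,c],\qquad\textrm{and}\qquad
X\setminus\{a,b,c\}.
$$
Then $F/K\cong\mathbb Z^2\rtimes_{-1}\mathbb Z$ and $F_0/K\cong\mathbb Z^3$. Hence
$F^{(2)}\subset[F_0,F_0]\subset K$.

\subsection{A graded winding number}

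Set $S=\diag(1,-1)$ on $\mathbb C^n\oplus\mathbb C^n$. A matrix is \emph{even} if it
commutes with $S$, and \emph{odd} if it anticommutes with $S$. A homomorphism
$\psi\colon F\to\U(2n)$ is \emph{graded} if $\psi(b)$ is odd and the images of the
other generators are even. For a unitary $g$ with $\|g-1\|<2$, put
$$
\omega(g)=\frac1{2\pi i}\tr(S\log g)\in\mathbb R .
$$

Let $U,V\in\U(n)$ be Voiculescu's matrices \cite{Voiculescu}, with
$[V,U]=e^{-2\pi i/n}$ and $n\geq3$. Define a graded homomorphism $\phi_n$ by
\begin{equation}
\label{eqn:model}
\phi_n(a)=\begin{pmatrix}U&0\\0&U^{-1}\end{pmatrix},\qquad
\phi_n(b)=\begin{pmatrix}0&1\\V&0\end{pmatrix},\qquad
\phi_n(c)=e^{i\pi S/4},
\end{equation}
and by sending the other generators to $1$. Then
$$
\phi_n(k)=\diag(1,e^{-2\pi i/n}),\qquad \omega(\phi_n(k))=1,
$$
and $\phi_n$ kills the other normal generators of $K$. So $\|\phi_n(w)-1\|\to0$ for
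each $w\in K$. The blocks of the elements of $\phi_n(F_0)$ are products of powers of
$U$ and $V$ and scalars. Hence $\phi_n(F_0)$ is nilpotent of class at most two, and
$\phi_n(F^{(3)})=1$.

The next lemma adapts the argument of Kazhdan and Exel--Loring
\cite{Kazhdan,ExelLoring} to the grading.

\begin{Lemma}
\label{lem:winding}
Let $r\in k[F_0,F_0]$ satisfy $\phi_n(r)=\phi_n(k)$ for all $n$. If $\psi_n$ is a
sequence of graded homomorphisms close to $\phi_n$, then $\omega(\psi_n(r))=1$ for
large $n$.
\end{Lemma}

\begin{proof}
The map $\delta(\diag(g_+,g_-))=\det g_+/\det g_-$ is a character of the group of
even unitaries, and conjugation by an odd unitary inverts it. Therefore
$\delta(\psi(r))=1$ for every graded $\psi$. Since $e^{2\pi i\omega}=\delta$ on even
unitaries, $\omega(\psi(r))$ is an integer whenever it is defined. The formula
$$
x\mapsto\exp\big(s\log(\psi_n(x)\phi_n(x)^{-1})\big)\phi_n(x),
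\qquad x\in X,\ s\in[0,1],
$$
joins $\phi_n$ to $\psi_n$ through graded homomorphisms. For large $n$ the image of
$r$ stays near $1$ along this path, so the integer is constant.
\end{proof}

\subsection{First and second order terms}
\label{subsec:jets}

Let $\rho_n\colon F\to\U(2n)$ be any sequence of homomorphisms close to $\phi_n$.
We take $n$ large and drop it from the notation.

If $T$ is a self-adjoint unitary near $S$, then $Y=\frac12\log(TS)$ is small,
skew-Hermitian and odd, and $e^YSe^{-Y}=T$. We use this twice. First, the spectrum of
$\rho(c)$ consists of two clusters near $e^{\pm i\pi/4}$, and we take for $T$ the
difference of the two spectral projections. After conjugating $\rho$ by unitaries that
tend to $1$, we may thus assume that \emph{$\rho(c)$ is even}. Second, we take
$T=\pm\rho(x)S\rho(x)^{-1}$ for $x\in X$, with the minus sign for $x=b$. This gives
$$
\rho(x)=e^{Y_x}\psi(x),
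$$
where $\psi$ is graded and close to $\phi$, each $Y_x$ is odd and skew-Hermitian,
$\|Y_x\|\to0$, and $Y_c=0$. Set
$$
y_x=\|Y_x\|_2,\qquad D^2=\sum_{x\in X}y_x^2 .
$$
The number $D$ need not be small. We write $o(D)$ for a matrix of Hilbert--Schmidt
norm at most $\varepsilon_nD$, and $o(D^2)$ for a matrix of trace norm at most
$\varepsilon_nD^2$, where $\varepsilon_n\to0$. We use the same symbols for numbers.
The sequence $\varepsilon_n$ may depend on the words under consideration, which are
always fixed.

Consider the homomorphisms $\rho^t\colon F\to\U(2n)$ given by
$\rho^t(x)=e^{tY_x}\psi(x)$, for $t\in[-1,1]$. For $w\in F$ define skew-Hermitian
matrices $Y_w$ and $Z_w$ by
$$
\rho^t(w)=\exp\big(tY_w+t^2Z_w+O(t^3)\big)\psi(w),
\qquad\textrm{and put}\qquad q(w)=\tfrac1i\tr(SZ_w).
$$
With the notation $v\cdot Y=\psi(v)Y\psi(v)^{-1}$, the Campbell--Hausdorff formula gives
\begin{equation}
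\label{eqn:cocycle}
Y_{vw}=Y_v+v\cdot Y_w,\qquad
Z_{vw}=Z_v+v\cdot Z_w+\tfrac12[Y_v,v\cdot Y_w],
\end{equation}
and $Z_{x^{\pm1}}=0$ for $x\in X$. In particular $Y_w$ is odd, $\|Y_w\|_2=O(D)$ and
$\|Z_w\|_1=O(D^2)$.

\begin{Proposition}
\label{prop:taylor}
Let $w\in K$.
\begin{enumerate}[(a)]
\item If $\rho(w)=1$, then $Y_w=o(D)$.
\item $2\pi\,\omega(\rho(w))=2\pi\,\omega(\psi(w))+q(w)+o(D^2)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Put $g(t)=\rho^t(w)$. As $w\in K$, we have $\|g(t)-1\|\to0$ uniformly in $t$. The
$j$-th derivative of $g$ is a sum of $|w|^j$ terms, each a product of unitaries and of
$j$ factors $\pm Y_x$. Hence, uniformly in $t$,
\begin{equation}
\label{eqn:derivatives}
\|g'\|_2=O(D),\qquad \|g''\|_2=o(D),\qquad
\|g''\|_1=O(D^2),\qquad \|g'''\|_1=o(D^2).
\end{equation}
Moreover $g'(0)=Y_w\psi(w)$ and $g''(0)=(2Z_w+Y_w^2)\psi(w)$. It follows that
\begin{equation}
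\label{eqn:uniform}
g'(t)=Y_w+o(D),\qquad g''(t)=2Z_w+Y_w^2+o(D^2).
\end{equation}
Thus $\rho(w)-\psi(w)=Y_w+o(D)$. When $\rho(w)=1$ the left hand side is even. Even
and odd matrices are orthogonal, and (a) follows.

For (b), differentiate twice the series $\log g=\sum_{j\geq1}(-1)^{j+1}(g-1)^j/j$.
We get $g''-(g')^2$ plus terms that contain a factor $g-1$. These terms have total trace
norm $O(\|g-1\|)(\|g''\|_1+\|g'\|_2^2)$. By \eqref{eqn:derivatives} and
\eqref{eqn:uniform}, $(\log g)''=2Z_w+o(D^2)$. So the function
$f(t)=2\pi\omega(g(t))$ satisfies $f''(t)=2q(w)+o(D^2)$ uniformly. Since $w\in F_0$,
we have $Sg(t)S=g(-t)$. Hence $f$ is even, $f'(0)=0$, and (b) is Taylor's formula.
\end{proof}

On odd skew-Hermitian matrices, conjugation by $\phi(c)$ is the operator $JY=iSY$.
It is an isometry with $J^2=-1$. Therefore
\begin{equation}
\label{eqn:J}
\|(J^{\pm1}-1)Y\|_2=\sqrt2\,\|Y\|_2,\qquad
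\tfrac1i\tr(S[Y,JY])=-2\tr(Y^2)=2\|Y\|_2^2 .
\end{equation}

\begin{Lemma}
\label{lem:rules}
Let $v,w\in K$ and $g\in F_0$.
\begin{enumerate}[(a)]
\item $Y_{vw}=Y_v+Y_w+o(D)$ and $Z_{[v,w]}=[Y_v,Y_w]+o(D^2)$.
\item If $w\in[K,K]$, then $q(vw)=q(v)+q(w)+o(D^2)$. If $w\in[K,[K,K]]$, then
$q(w)=o(D^2)$.
\item $Y_{[c,g]}=(J-1)Y_g+o(D)$ and $Y_{bcb^{-1}}=(1-J^{-1})Y_b+o(D)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $v\in K$ we have $\|\psi(v)-1\|\to0$, so the action of $v$ can be omitted from
\eqref{eqn:cocycle} at the cost of errors $o(D)$ and $o(D^2)$. Modulo these errors,
$w\mapsto(Y_w,Z_w)$ is a homomorphism from $K$ to a group with law
$(Y,Z)(Y',Z')=(Y+Y',Z+Z'+\frac12[Y,Y'])$. In this group the commutator of $(Y,Z)$ and
$(Y',Z')$ is the central element $(0,[Y,Y'])$. This proves (a) and (b).

Since $Y_c=0$, \eqref{eqn:cocycle} gives $Y_{[c,g]}=c\cdot Y_g-[c,g]\cdot Y_g$ and
$Y_{bcb^{-1}}=Y_b-(bcb^{-1})\cdot Y_b$. Now (c) follows, because $[c,g]\in K$, $\psi$
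is close to $\phi$, and $\phi(bcb^{-1})=\phi(c)^{-1}$.
\end{proof}

\section{Free-by-cyclic groups}
\label{sec:fbc}

Define an endomorphism of $F_3=\langle a,c,z\rangle$ by
\begin{equation}
\label{eqn:alpha}
\alpha(c)=c^{-1},\qquad \alpha(a)=[c,z]^2a^{-1},\qquad
\alpha(z)=[c,\alpha(a)]^2z^{-1}.
\end{equation}
Its image contains $c$ and $\alpha(a)$, hence $z$, hence $a$. As $F_3$ is Hopfian,
$\alpha$ is an automorphism. It induces $-\mathrm{Id}$ on the abelianization.

\begin{proof}[Proof of Theorem~\ref{thm:fbc}]
Assume first that $m=3$, and call $b$ the stable letter. Then $X=\{a,b,c,z\}$ and the
relators are $r_x=bxb^{-1}\alpha(x)^{-1}$ for $x=a,c,z$. They lie in $K$, so
\eqref{eqn:model} is an asymptotic representation of $\Gamma$. Suppose that it is close
to a sequence of representations $\rho$, and use the notation of \S\ref{subsec:jets}.

By Proposition~\ref{prop:taylor}(a),
$Y_{r_x}=Y_{bxb^{-1}}-r_x\cdot Y_{\alpha(x)}$ is $o(D)$. For $x=c$ we have
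$Y_{\alpha(c)}=0$, so Lemma~\ref{lem:rules}(c) and \eqref{eqn:J} give $y_b=o(D)$.
Consequently $Y_{bxb^{-1}}=b\cdot Y_x+o(D)$, and
$$
\|Y_{\alpha(a)}\|_2=y_a+o(D),\qquad \|Y_{\alpha(z)}\|_2=y_z+o(D).
$$
By Lemma~\ref{lem:rules} and \eqref{eqn:J},
$\|Y_{[c,g]^2}\|_2=2\sqrt2\,\|Y_g\|_2+o(D)$ for $g\in F_0$. On the other hand,
$[c,z]^2=\alpha(a)a$ and $[c,\alpha(a)]^2=\alpha(z)z$. So \eqref{eqn:cocycle} yields
$$
2\sqrt2\,y_z\leq 2y_a+o(D),\qquad 2\sqrt2\,y_a\leq 2y_z+o(D).
$$
Adding these inequalities, $y_a+y_z=o(D)$. Thus $D=o(D)$, which means that $D=0$ for
large $n$. Hence $\rho$ is graded. Lemma~\ref{lem:winding} applies to
$r_a=k[c,z]^{-2}$ and gives $\omega(\rho(r_a))=1$. This contradicts $\rho(r_a)=1$.

For $m>3$, extend $\alpha$ by inverting the additional generators, and let $\phi_n$
send them to $1$. Representations close to $\phi_n$ would restrict to representations
of $F_3\rtimes_\alpha\mathbb Z$ of the kind just excluded. Finally,
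$H_2(\Gamma,\mathbb Z)\cong\ker(\alpha_*-\mathrm{Id})=0$ by the Wang sequence.
\end{proof}

\section{One-relator groups}
\label{sec:onerel}

\subsection{A relator with definite second order term}

Let $X=\{a,b,c,x_4,\dotsc,x_m\}$. For $g\in F_0$ set
$$
u(g)=\big[\,[c,g],\ c[c,g]c^{-1}\big]\in[K,K],
$$
and define
\begin{equation}
\label{eqn:relator}
r_m=bab^{-1}a\cdot P,\qquad\textrm{where}\qquad
P=u(a)\,u(bcb^{-1})\,u(x_4)\dotsm u(x_m).
\end{equation}

\begin{Lemma}
\label{lem:definite}
In the setting of \S\ref{subsec:jets}, every $r\in r_mF^{(4)}$ satisfies
$q(r)\geq D^2+o(D^2)$.
\end{Lemma}

\begin{proof}
For $\xi=[c,g]$ we have $Y_{c\xi c^{-1}}=c\cdot Y_\xi=JY_\xi+o(D)$. By
Lemma~\ref{lem:rules} and \eqref{eqn:J},
$$
q(u(g))=2\|Y_\xi\|_2^2+o(D^2)=4\|Y_g\|_2^2+o(D^2).
$$
Since $\|Y_{bcb^{-1}}\|_2^2=2y_b^2+o(D^2)$, we obtain
\begin{equation}
\label{eqn:qP}
q(P)=4y_a^2+8y_b^2+4\sum_{j\geq4}y_{x_j}^2+o(D^2).
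\end{equation}
By \eqref{eqn:cocycle}, $Z_k=\frac12\sum_{j<l}[A_j,A_l]$ for four matrices
$A_1,\dotsc,A_4$ with Hilbert--Schmidt norms $y_b,y_a,y_b,y_a$. Hence
$$
|q(k)|\leq y_a^2+y_b^2+4y_ay_b\leq 3y_a^2+3y_b^2 .
$$
Finally $F^{(4)}\subset[K,[K,K]]$, because $F^{(2)}\subset K$. So
$q(r)=q(k)+q(P)+o(D^2)$ by Lemma~\ref{lem:rules}(b), and the lemma follows since $y_c=0$.
\end{proof}

\begin{Proposition}
\label{prop:onerel}
For $r\in r_mF^{(4)}$, the group $\Gamma=F/\langle\!\langle r\rangle\!\rangle$ is not
stable and $H_2(\Gamma,\mathbb Z)=0$.
\end{Proposition}

\begin{proof}
We have $r\in k[F_0,F_0]\subset K$. Also $\phi_n(r)=\phi_n(k)$, because $\phi_n(c)$
commutes with all even matrices and $\phi_n(F^{(4)})=1$. Thus $\phi_n$ is an asymptotic
representation of $\Gamma$. Suppose that it is close to a sequence of representations
$\rho$. By Proposition~\ref{prop:taylor}(b) and Lemmas~\ref{lem:winding}
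and~\ref{lem:definite}, for large $n$
$$
0=2\pi\,\omega(\rho(r))\geq 2\pi+D^2+o(D^2)\geq2\pi,
$$
which is absurd. The exponent sum of $a$ in $r$ is $2$, so the presentation complex has
trivial second homology, and hence so does $\Gamma$.
\end{proof}

\subsection{Counting relators}

The \emph{primitivity rank} $\pi(r)$ of $r\in F_m$ is the least rank of a subgroup that
contains $r$ as a non-primitive element. We use three known results.
\begin{itemize}
\item Every subgroup of $F_m/\langle\!\langle r\rangle\!\rangle$ generated by fewer
than $\pi(r)$ elements is free (Louder and Wilton \cite{LouderWilton}).
\item For $1\leq j\leq m$, the words with $\pi(r)=j$ have growth rate at most
$\max(\sqrt{2m-1},\,2j-1)$ (Puder \cite{Puder}).
\item A nontrivial normal subgroup of $F_m$ with amenable quotient has growth rate
$2m-1$ (Grigorchuk and Cohen \cite{Grigorchuk,Cohen}).
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:onerel}]
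The first assertion is Proposition~\ref{prop:onerel}. The group $F_m/F_m^{(4)}$ is
solvable, so $F_m^{(4)}$ and its coset $r_mF_m^{(4)}$ have growth rate $2m-1$. The words
with $\pi(r)<m$ have strictly smaller growth rate. Removing them leaves a set of growth
rate $2m-1$, to which the theorem of Louder and Wilton applies.
\end{proof}

\begin{Remark}
For relators in $[F,F]$, stability conditional on the winding number also fails.
\end{Remark}

Indeed, replace $r_m$ by $[k,b]P^l$. Then
$\phi_n(r)=\diag(e^{2\pi i/n},e^{-2\pi i/n})$ has winding number $0$, while
$\omega(\phi_n(r))=2$. The proof of Lemma~\ref{lem:winding} gives
$\omega(\psi_n(r))=2$. By \eqref{eqn:cocycle}, $|q([k,b])|\leq CD^2$ for an absolute
constant $C$. By \eqref{eqn:qP}, Lemma~\ref{lem:definite} holds once $4l\geq C+1$. The
contradiction and the count of 2-free quotients are then unchanged.

\section{Parabolic bundles and eigenvalues}
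\label{sec:par}

Let $\Pi=\langle x_1,x_2,x_3\mid x_1x_2x_3\rangle$ be the fundamental group of
$\mathbb P^1$ minus three marked points. All its representations are unitary in what
follows. The \emph{arguments} of a unitary matrix are the numbers $\theta\in[0,1)$ such
that $e^{2\pi i\theta}$ is an eigenvalue, counted with multiplicity. We write
$\{\theta\}$ for the fractional part of a real number.

\subsection{Twisted Euler characteristics}

For a representation $\sigma$ of $\Pi$ define the integers
$$
\widetilde\chi(\sigma)=-\dim\sigma+\sum_{j=1}^3\dim\ker(\sigma(x_j)-1),\qquad
\chi^+(\sigma)=\dim\sigma-\sum_{j=1}^3(\textrm{sum of the arguments of }\sigma(x_j)).
$$
The first is the twisted Euler characteristic of a sphere with three cone points
\cite{Weil,Porti}. It splits as
$\widetilde\chi(\sigma)=\chi^+(\sigma)+\chi^+(\bar\sigma)$.

A \emph{parabolic bundle} $E$ is a holomorphic vector bundle on $\mathbb P^1$ with a
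decreasing filtration of the fiber at each marked point. The filtration is indexed by
$[0,1)$, and its jumps are the \emph{weights}. The degree $\deg E$ is the ordinary
degree plus the sum of all weights. Subbundles and quotients carry the induced
filtrations, and (semi)stability is defined by the slope $\deg/\rk$. The \emph{type}
$[E]$ records the rank, the ordinary degree and the multiplicity of each weight.

Let $\cHom(E,E')$ be the sheaf of maps that preserve the filtrations. In adapted bases
at a marked point, the entries from a weight $\theta$ to a weight $\theta'<\theta$ must
vanish. By Riemann--Roch its Euler characteristic is
\begin{equation}
\label{eqn:RR}
\chi(E,E')=\rk E\rk E'+\rk E\deg E'-\rk E'\deg E
-\sum_{j=1}^3\sum_{\theta,\theta'}\{\theta'-\theta\},
\end{equation}
where $\theta$ and $\theta'$ run over the weights of $E$ and $E'$ at the $j$-th point.
This expression is bilinear in the types.

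We need two standard facts. They underlie the solution of the multiplicative eigenvalue
problem in \cite{AW,Belkale}.

\begin{Theorem}[Mehta--Seshadri \cite{MehtaSeshadri}, see also \cite{Biquard}]
\label{thm:MS}
Irreducible representations $\rho$ of $\Pi$ correspond bijectively, up to isomorphism,
to stable parabolic bundles $E_\rho$ of degree $0$, the weights being the arguments of
the $\rho(x_j)$. There are unitaries $u_j$ with given arguments and
$u_1u_2u_3=e^{2\pi i\mu}$ if and only if there is a semistable parabolic bundle of slope
$\mu$ with these weights.
\end{Theorem}

The case $\mu\neq0$ reduces to $\mu=0$ by adding a fourth point with the single weight
$\{-\mu\}$ and twisting by a line bundle. If $\rho$ is irreducible and
$\rho\not\cong\bar\rho$, stability gives $H^0(\cHom(E_{\bar\rho},E_\rho))=0$. So
\eqref{eqn:RR} yields
\begin{equation}
\label{eqn:sign}
\chi^+(\rho\otimes\rho)=-\dim H^1(\cHom(E_{\bar\rho},E_\rho))\leq0 .
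\end{equation}

The second fact is the analogue of Schofield's criterion for quivers \cite{Schofield}.
Parabolic bundles of a fixed type form a smooth irreducible stack, in which
semistability is an open condition. \emph{General} will mean outside countably many
proper closed substacks.

\begin{Lemma}
\label{lem:general}
\begin{enumerate}[(a)]
\item If a subbundle $G\subset E$ satisfies $H^1(\cHom(G,E/G))=0$, then a general bundle
of type $[E]$ has a subbundle of type $[G]$.
\item If $E$ is general, then $\chi(G,E/G)\geq0$ for every subbundle $G$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Pairs $G\subset E$ of given types form a smooth stack. Their infinitesimal deformations
are given by $H^1$ of the kernel of the surjection $\cHom(E,E)\to\cHom(G,E/G)$. So the
differential of the map that forgets $G$ has cokernel $H^1(\cHom(G,E/G))$. If this
cokernel vanishes at a point, the map is dominant, which proves (a). If the map is
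dominant, the cokernel vanishes somewhere by generic smoothness, and then
$\chi(G,E/G)\geq0$. There are countably many types of subbundles, so (b) follows.
\end{proof}

\subsection{Perturbing the eigenvalues}

We need a stability margin that is uniform over all multiples of a type. Deriving such a
margin from the Euler form is an idea of Reineke, in the setting of quivers
\cite{Reineke}.

\begin{Lemma}
\label{lem:margin}
Let $\rho$ be irreducible of dimension $d$, with
$\widetilde\chi(\bar\rho\otimes\rho)<0$. There is $\kappa>0$ such that, for every $n$ and
a general $E$ of type $n[E_\rho]$, every subbundle $G\subset E$ satisfies
$$
\deg G\leq-\kappa\,t(1-t)\,nd,\qquad\textrm{where } t=\rk G/\rk E .
$$
\end{Lemma}

\begin{proof}
The types with weights among those of $E_\rho$ span a finite-dimensional real vector
space, independent of $n$. Put $\beta=[E_\rho]$ and write $[G]=tn\beta+\nu$. Then $\nu$
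has rank zero and $\deg\nu=\deg G$. Let $\nu_{j\theta}$ be the multiplicity of the weight
$\theta$ at the $j$-th point, so that $\sum_\theta\nu_{j\theta}=0$. The expression
$|\nu|=|\deg\nu|+\sum|\nu_{j\theta}|$ is a norm on vectors of rank zero.

By \eqref{eqn:RR}, $\chi(\beta,\beta)=\frac12\widetilde\chi(\bar\rho\otimes\rho)<0$.
Lemma~\ref{lem:general}(b) gives
$$
0\leq\chi\big(tn\beta+\nu,(1-t)n\beta-\nu\big)
\leq t(1-t)n^2\chi(\beta,\beta)+C(n|\nu|+|\nu|^2),
$$
where $C$ depends only on $\rho$. Treating separately the cases $|\nu|\geq n$ and
$|\nu|<n$, we get $|\nu|\geq c_1t(1-t)n$, with $c_1>0$ depending only on $\rho$.

The degrees of the proper nonzero subbundles of $E_\rho$ are negative and bounded away
from zero. So there is $\varepsilon>0$ such that $E_\rho$ remains stable when each weight
$\theta$ at the $j$-th point is increased by $\tau_{j\theta}\in\{0,\varepsilon\}$. For
each of these finitely many systems of weights $E_\rho^{\oplus n}$ is semistable, and
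hence so is the general $E$. This says that
$\deg\nu+\sum\tau_{j\theta}\nu_{j\theta}\leq0$. Choosing $\tau_{j\theta}=\varepsilon$
exactly when $\nu_{j\theta}>0$, we obtain
$-\deg\nu\geq\frac\varepsilon2\sum|\nu_{j\theta}|$. Therefore
$-\deg G\geq\frac{\varepsilon}{2+\varepsilon}|\nu|$, and the lemma follows.
\end{proof}

\begin{Definition}
A representation $\rho$ of $\Pi$ is \emph{admissible} if it is irreducible and
$$
\rho\not\cong\bar\rho,\qquad \widetilde\chi(\bar\rho\otimes\rho)<0,\qquad
\chi^+(\rho\otimes\rho)=0 .
$$
An index $j\in\{1,2,3\}$ is \emph{free} for $\rho$ if $1$ is not an eigenvalue of
$(\rho\otimes\rho)(x_j)$.
\end{Definition}

At a free index, $\rho(x_j)$ and $\bar\rho(x_j)$ have no common argument. In particular
$0$ is not an argument.

\begin{Proposition}
\label{prop:perturb}
Let $\rho$ be admissible of dimension $d$. There is $\eta>0$ such that the following
holds for every $n$. At each free index $j$, move each of the $nd$ arguments of
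$\rho^{\oplus n}(x_j)$ by at most $\eta$. Leave the other arguments unchanged, and let
$\Delta$ be the sum of all the signed displacements.
\begin{enumerate}[(a)]
\item There are $u_1,u_2,u_3\in\U(nd)$ with the new arguments and
$u_1u_2u_3=e^{2\pi i\Delta/(nd)}$.
\item If $\Delta<0$, there are no $v_1,v_2,v_3\in\U(2nd)$ with $v_j$ conjugate to
$u_j\oplus u_j^{-1}$ and $v_1v_2v_3=1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Take $\eta\leq\kappa/6$. Require also that, at each free index $j$, the number $2\eta$
be smaller than all gaps between $0$, $1$ and the distinct arguments of
$(\rho\oplus\bar\rho)(x_j)$.

(a) Let $E$ be as in Lemma~\ref{lem:margin}. Refine its filtrations and assign the new
weights, which gives a parabolic bundle of degree $\Delta$. For a subbundle $G$ with
$t=\rk G/(nd)$, let $\Delta'$ and $\Delta''$ be the changes in the degrees of $G$ and
$E/G$. Then $\Delta=\Delta'+\Delta''$, $|\Delta'|\leq3\eta tnd$ and
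$|\Delta''|\leq3\eta(1-t)nd$. Hence
$$
(\deg G+\Delta')-t\Delta=\deg G+(1-t)\Delta'-t\Delta''
\leq(6\eta-\kappa)\,t(1-t)\,nd\leq0 .
$$
The new bundle is semistable, and Theorem~\ref{thm:MS} applies.

(b) By \eqref{eqn:sign},
$H^1(\cHom(E_{\bar\rho}^{\oplus n},E_\rho^{\oplus n}))=0$. Refine the filtrations of
$E_\rho^{\oplus n}$ and give it the arguments of the $u_j$ as weights, obtaining a bundle
$Q$ of degree $\Delta$. Likewise give $E_{\bar\rho}^{\oplus n}$ the arguments of the
$u_j^{-1}$, obtaining a bundle $G$ of degree $-\Delta>0$. By the choice of $\eta$, the
order relation between a weight of $G$ and a weight of $Q$ has not changed. So the sheaf
of maps has not changed either, and $H^1(\cHom(G,Q))=0$.

By Lemma~\ref{lem:general}(a), a general bundle of type $[G\oplus Q]$ has a subbundle of
positive degree. Since this type has degree zero and semistability is open, no bundle of
this type is semistable. By Theorem~\ref{thm:MS} the $v_j$ do not exist.
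\end{proof}

\section{Reflection groups}
\label{sec:refl}

Write
$$
W(p_1,p_2,p_3)=\langle s_1,s_2,s_3\mid s_1^2,\ s_2^2,\ s_3^2,\
(s_1s_2)^{p_1},\ (s_2s_3)^{p_2},\ (s_3s_1)^{p_3}\rangle .
$$
Two unitaries of order dividing $p$ are conjugate as soon as their distance is below a
constant that depends only on $p$. This holds because their spectral projections are
given by fixed polynomials.

\subsection{A criterion for instability}

\begin{Lemma}
\label{lem:induce}
Suppose that for scalars $\lambda$ arbitrarily near $1$ there are unitaries with
$u_j^{p_j}=1$ and $u_1u_2u_3=\lambda$, such that no unitary conjugates of the three
matrices $u_j\oplus u_j^{-1}$ have product $1$. Then $W(p_1,p_2,p_3)$ is not stable.
\end{Lemma}

\begin{proof}
Let $R(g)=\left(\begin{smallmatrix}0&g\\ g^{-1}&0\end{smallmatrix}\right)$, and send
$s_1,s_2,s_3$ to the involutions $R(u_1),R(1),R(u_2^{-1})$. The images of $s_1s_2$,
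$s_2s_3$ and $s_3s_1$ are
$$
u_1\oplus u_1^{-1},\qquad u_2\oplus u_2^{-1},\qquad
\bar\lambda u_3\oplus\lambda u_2u_3^{-1}u_2^{-1}.
$$
As $\lambda\to1$ this is an asymptotic representation. A nearby representation would send
these three elements, whose product is $1$, to conjugates of the $u_j\oplus u_j^{-1}$.
\end{proof}

\begin{Proposition}
\label{prop:criterion}
Let $\rho$ be admissible, and let $I$ be a set of free indices that contains $3$. There
is $N_\rho$ such that $W(p_1,p_2,p_3)$ is not stable whenever $p_j\geq N_\rho$ for
$j\in I$ and $\rho(x_j)^{p_j}=1$ for $j\notin I$.
\end{Proposition}

\begin{proof}
Take $N_\rho\geq4/\eta$, and let $n$ be a multiple of $p_1p_2$. We move the arguments of
$\rho^{\oplus n}(x_j)$ into $\frac1{p_j}\mathbb Z$, with total displacement
$\Delta=-1/p_3$.

For $j\in I\setminus\{3\}$, round every argument down to a multiple of $1/p_j$. The sums
of the arguments at the first two points are now integers, since $p_1p_2$ divides $n$.
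The original sum over all three points is an integer too. So the sum required at the
third point belongs to $\frac1{p_3}\mathbb Z$, and it differs from the original sum at
that point by at most $3nd/N_\rho$. By moving each argument at most $\eta$, we can reach
every element of $\frac1{p_3}\mathbb Z$ within $nd(\eta-1/p_3)\geq3nd/N_\rho$ of the
original sum. Hence the required sum is attained.

Now apply Proposition~\ref{prop:perturb} and Lemma~\ref{lem:induce}, letting
$n\to\infty$.
\end{proof}

\subsection{Constructing admissible representations}

Denote by $(\theta,\vartheta)\in(\mathbb R/\mathbb Z)^2$ the character
$x_1\mapsto e^{2\pi i\theta}$, $x_2\mapsto e^{2\pi i\vartheta}$ of $\Pi$.

\begin{Proposition}
\label{prop:admissible}
Let $\sigma$ be a direct sum of characters $(\theta_s,\vartheta_s)$ such that:
\begin{enumerate}[(i)]
\item $\{\theta_s+\theta_{s'}\}+\{\vartheta_s+\vartheta_{s'}\}<1$ for all $s,s'$;
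\item all eigenspaces of $\sigma(x_1)$ and $\sigma(x_2)$ have dimension at most
$\frac12\dim\sigma$, and $\sigma(x_2)$ has at least three distinct eigenvalues;
\item $\sigma\not\cong\bar\sigma$.
\end{enumerate}
For large $l$ there is an admissible $\rho$, with the index $3$ free, such that
$\rho(x_j)$ is conjugate to $\sigma^{\oplus2l}(x_j)$ for $j=1,2$.
\end{Proposition}

\begin{proof}
Put $\rho_0=\sigma^{\oplus2l}$ and $d=\dim\rho_0$. Let $\mathcal C$ be the product of the
conjugacy classes of $\rho_0(x_1)$ and $\rho_0(x_2)$ in $\U(d)$. We view it as a
connected real analytic manifold of representations of $\Pi$.

We first show that almost every point of $\mathcal C$ is irreducible. Let $m_{j\theta}$
be the multiplicities of the arguments of $x_j$. Consider the points of $\mathcal C$
together with an invariant subspace of dimension $td$, $0<t<1$, on which the
multiplicities are $t_{j\theta}m_{j\theta}$. They form a manifold of dimension
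$$
\dim\mathcal C-2t(1-t)d^2+2e_1+2e_2,\qquad\textrm{where}\quad
e_j=\sum_\theta m_{j\theta}^2\,t_{j\theta}(1-t_{j\theta}).
$$
By (ii) and concavity,
$$
e_j\leq\frac d2\sum_\theta m_{j\theta}\,t_{j\theta}(1-t_{j\theta})
\leq\frac{d^2}2\,t(1-t).
$$
Equality forces $t_{j\theta}=t$ and $m_{j\theta}=d/2$ for all $\theta$, which is excluded
for $j=2$. So the reducible points are covered by finitely many manifolds of dimension
less than $\dim\mathcal C$.

Next, $x_3$ has simple eigenvalues at almost every point. By (ii), the eigenvalues of
$x_1$ can be grouped in pairs of distinct numbers, and likewise those of $x_2$. So
$\mathcal C$ contains direct sums of two-dimensional representations in which $x_1$ and
$x_2$ are not scalar. In each summand the determinant of $x_3$ is fixed, while its trace
can be varied in a segment. We can therefore make all eigenvalues distinct at one point
of $\mathcal C$, hence almost everywhere by analyticity. At such a point $\rho$,
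$$
\widetilde\chi(\bar\rho\otimes\rho)
=-d^2+\sum_\theta m_{1\theta}^2+\sum_\theta m_{2\theta}^2+d
\leq-(\tfrac12-\gamma)d^2+d .
$$
Here $\gamma=\sum_\theta(m_{2\theta}/d)^2<\frac12$ does not depend on $l$, so the right
hand side is negative for large $l$.

Choose an irreducible such $\rho$ very near $\rho_0$. By (iii) and continuity of traces,
$\rho\not\cong\bar\rho$. By (i), each summand of $\rho_0\otimes\rho_0$ is either trivial,
with $\chi^+=1$, or nontrivial on $x_3$, with $\chi^+=0$. Let $e$ be the number of trivial
summands. Then $\chi^+(\rho_0\otimes\rho_0)=e$, and $e$ is also the multiplicity of the
eigenvalue $1$ of $(\rho_0\otimes\rho_0)(x_3)$.

In $\rho\otimes\rho$ the arguments of $x_1$ and $x_2$ are unchanged. Those of $x_3$ change
only slightly, except that some number $e'\leq e$ of them jump from $0$ to nearly $1$. As
$\chi^+$ is an integer, $\chi^+(\rho\otimes\rho)=e-e'\geq0$. By \eqref{eqn:sign},
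$e'=e$. Thus $\chi^+(\rho\otimes\rho)=0$ and the index $3$ is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refl}]
Each sum of characters in the following table satisfies
$\sigma(x_1)^p=\sigma(x_2)^q=1$.
$$
\begin{array}{c|l|l}
 & (p,q) & \textrm{summands of }\sigma\\ \hline
\mathrm A & p\geq2,\ q\geq5 &
 (1/p,0),\ (1/p,0),\ (0,1/q),\ (0,2/q)\\
\mathrm B & p\textrm{ even},\ q\geq3 &
 (0,1/q),\ (0,1/q),\ (1/2,0),\ (1/2,-1/q)\\
\mathrm C & p=q=3 &
 (0,1/3),\ (1/3,0),\ (2/3,2/3)
\end{array}
$$
Conditions (ii) and (iii) of Proposition~\ref{prop:admissible} are immediate. For (i), only
the pairwise sums with two nonzero coordinates matter. They are $(1/p,1/q)$ and
$(1/p,2/q)$ in case A, $(1/2,1/q)$ in case B, and $(1/3,1/3)$ in case C. In each of them
the coordinates add up to less than $1$. Up to order, the table covers all pairs of
integers $p,q\geq2$ other than $(2,2)$.

We now apply Propositions~\ref{prop:admissible} and~\ref{prop:criterion} finitely many
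times. Adding the same small positive number to all the $\theta_s$ preserves (i)--(iii)
and makes the index $1$ free. The same holds for the $\vartheta_s$ and the index $2$.
\begin{enumerate}
\item Take case A with $p=q=5$, and shift both coordinates. With $I=\{1,2,3\}$ we obtain
$N_1$ such that $W(p,q,r)$ is not stable for $p,q,r\geq N_1$.
\item For each $p<N_1$, take case A with $q=5$ and shift the second coordinate. With
$I=\{2,3\}$ we obtain $N_2\geq N_1$ such that $W(p,q,r)$ is not stable for $p<N_1$ and
$q,r\geq N_2$.
\item For the pairs $(p,q)\neq(2,2)$ with $p,q<N_2$, use the table with $I=\{3\}$. We
obtain $N\geq N_2$ such that $W(p,q,r)$ is not stable for these pairs and $r\geq N$.
\end{enumerate}
The group $W(p,q,r)$ is symmetric in its labels. So it is not stable whenever
$(p,q)\neq(2,2)$ and $r\geq N$.

Finally, let $W$ be the reflection group of a polygon as in the theorem. Select a vertex
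with angle $\pi/r\leq\pi/N$, another with acute angle $\pi/q$, and any third vertex, with
angle $\pi/p$. Killing the rotations at the other vertices gives an epimorphism
$W\to W(p,q,r)$. An asymptotic representation of the quotient pulls back to $W$. Any
sequence of representations close to the pull-back eventually kills those rotations,
because they have fixed finite orders. So stability of $W$ would imply stability of
$W(p,q,r)$.
\end{proof}

\section{Equilateral triangles}
\label{sec:example}

For equilateral triangles the construction can be made explicit, and the obstruction
becomes a triangle inequality. For a unitary $g$, let $\ell(g)$ be the sum of the
distances from its arguments to $\mathbb Z$. It is well known that
\begin{equation}
\label{eqn:length}
\ell(gh)\leq\ell(g)+\ell(h).
\end{equation}
To see this, write $h=e^{2\pi iB}$ with $B$ Hermitian and $\|B\|_1=\ell(h)$. The path
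$ge^{2\pi itB}$ has an analytic orthonormal basis of eigenvectors $e_s(t)$. The arguments
move with velocities $\langle Be_s,e_s\rangle$, whose absolute values add up to at most
$\|B\|_1$.

\begin{Proposition}
\label{prop:ppp}
For $p\geq6$, the group $W(p,p,p)$ is not stable.
\end{Proposition}

\begin{proof}
Equip $\mathcal O(-1)^{\oplus3}$ with three general full flags and the weights
$$
\tfrac1p(0,1,2),\qquad \tfrac1p(0,1,2),\qquad \tfrac1p(p-3,p-2,p-1).
$$
This bundle has degree $0$. A line subbundle $\mathcal O(-1-e)$ has degree
$-e+(j_1+j_2+j_3-3)/p$, where $j_1,j_2,j_3\in\{0,1,2\}$ are the codimensions of the
smallest subspaces of the three flags that contain it. This degree is negative for
$e\geq1$. For $e=0$ the line is constant, and $j_1+j_2+j_3\leq2$ because the flags are
general. The dual argument handles subbundles of rank two. So the bundle is stable.

Triples of flags depend on $9$ parameters and $\dim\mathrm{PGL}(3,\mathbb C)=8$. Hence we
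can choose $n$ pairwise non-isomorphic such bundles $E_1,\dotsc,E_n$. In
$E=\bigoplus E_s$, the subspace of weight $2/p$ at the first point is a direct sum of $n$
lines. Replace it by a hyperplane in it that contains none of these lines. This lowers
one weight from $2/p$ to $1/p$, and gives a bundle $E'$ of degree $-1/p$.

Let $G\neq0$ be a subbundle. Its degree in $E$ lies in $\frac1p\mathbb Z$, is at most $0$,
and does not increase on passing to $E'$. If it is $0$ in $E$, then $G$ is a sum of some of
the $E_s$, and its degree in $E'$ is $-1/p$. So in all cases $G$ has degree at most $-1/p$
in $E'$. Thus $E'$ is stable.

Theorem~\ref{thm:MS} gives unitaries with $u_j^p=1$ and
$u_1u_2u_3=e^{-2\pi i/(3np)}$. Since $p\geq6$,
$$
\ell(u_1)=\frac{3n-1}p,\qquad \ell(u_2)=\frac{3n}p,\qquad \ell(u_3)=\frac{6n}p .
$$
Conjugates $v_j$ of $u_j\oplus u_j^{-1}$ therefore satisfy
$\ell(v_3)>\ell(v_1)+\ell(v_2)$. By \eqref{eqn:length} their product is not $1$, and
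Lemma~\ref{lem:induce} concludes the proof.
\end{proof}

\end{document}
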